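\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prb}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\s}[1]{\mathcal{{#1}}}
\newcommand{\ax}{\mathbf{a}}
\newcommand{\bx}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Axn}{\operatorname{Act}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\eps}{\varepsilon}

\title{Topological weak containment via approximate factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

There are several ways to say that one action of a group on a compact space can imitate another. One can compare the intersection patterns of finite covers, compare existential theories of function algebras, or ask for a factor map out of an ultracopower. Thornton showed that these all define the same relation, topological weak containment, and that on Cantor space this relation is also approximate conjugacy \cite{Thornton}. This note gives a short proof of that theorem, for arbitrary compact Hausdorff flows.

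The idea is to work with discontinuous maps. Suppose a fine cover $(C_j)$ of $Y$ has the same local patterns as a cover $(D_j)$ of $X$. Send each point of $X$ to any point of a $C_j$ for which it lies in $D_j$. One triangle inequality shows that the resulting map $\pi$ is nearly continuous, nearly onto, and nearly equivariant. Composition with $\pi$ preserves sums and products exactly, however badly $\pi$ behaves, so in an ultrapower these maps give an embedding of $C(Y)$. On Cantor space the same $\pi$ can be chosen to be a homeomorphism, and then it is the approximate conjugacy.

\subsection{Background}

Elek compared Cantor actions by the local patterns of their clopen partitions \cite{Elek}. Zucker, building on Bankston's ultracoproducts of compact spaces \cite{Bankston}, defined weak containment for flows of topological groups by means of factors of ultracopowers. For locally Roelcke precompact groups he developed a combinatorial description in terms of weak types \cite{Zucker}. Thornton extended Elek's definition to closed covers and proved the equivalences below \cite[Section 2.6]{Thornton}. He notes that Zucker independently obtained the equivalence between patterns and ultracopowers. We treat only discrete groups.

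The main step in \cite{Thornton} goes from patterns to ultracopowers. It first passes to a metrizable flow by the L\"owenheim--Skolem theorem. It then builds approximate isomorphisms on finite subsets of $C(Y)$ from layer-cake decompositions, and each algebraic operation requires an estimate. Patterns are recovered from existential theories by quantifying over definable sets. Approximate conjugacy is handled separately, by an openness argument and a neighborhood basis for the space of actions. None of these steps is needed here. Beyond Gelfand duality, which is used to define ultracopowers, we use Urysohn's lemma, finite partitions of unity, Dini's theorem, and the fact that nonempty clopen subsets of Cantor space are homeomorphic to one another.

The ingredients have precedents. Our approximate factors are modeled on equivariant Gromov--Hausdorff approximations (see \cite{Fukaya, Chung}), with near-isometry weakened to near-continuity. Replacing a nearly continuous map by a nearby continuous one is a classical device; see Klee \cite{Klee}. Zucker's description of weak containment by Vietoris limits of copies of a flow \cite[Section 4.1]{Zucker} is a related geometric picture. Recording intersections by products of functions, and matching clopen partitions by a homeomorphism, are both taken from \cite{Thornton}. The implication $(3)\Rightarrow(2)$ below is the usual easy case of \L o\'s's theorem. Our contribution is to route the proof through approximate factors, which removes the algebraic estimates and lets one construction serve both theorems.

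\subsection{Statement of results}

All terms are defined in Section \ref{sec:definitions}. The equivalence of (1), (2), and (3) is Thornton's theorem, and (4) is the extra condition that shortens the proof.

\begin{thm}\label{thm:main}
For flows $\ax:\Gamma\curvearrowright X$ and $\bx:\Gamma\curvearrowright Y$, the following are equivalent:
\begin{enumerate}
    \item $\ax$ weakly contains $\bx$.
    \item $\phi^\ax\leq\phi^\bx$ for every existential sentence $\phi$.
    \item $\bx$ is a factor of $\ax^{\s U}$ for some ultrafilter $\s U$.
    \item $\bx$ is an approximate factor of $\ax$.
\end{enumerate}
If these hold and $Y$ is metrizable, then every nonprincipal ultrafilter on $\N$ works in $(3)$.
\end{thm}

\begin{thm}[Thornton]\label{thm:cantor}
Let $\ax,\bx$ be flows on the same compact metric space $X$. If $\bx$ lies in the closure of the conjugacy class of $\ax$, then $\ax$ weakly contains $\bx$. If $X$ is Cantor space, the converse holds.
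\end{thm}

The proof also shows that only pairwise intersections matter in the definition of weak containment (Corollary \ref{cor:pairs}).

\subsection{Notation}

We fix a countable discrete group $\Gamma$. A \emph{window} is a finite subset of $\Gamma$ containing the identity $\id$. A \emph{flow} is an action of $\Gamma$ by homeomorphisms on a nonempty compact Hausdorff space, and a \emph{factor map} is a continuous equivariant surjection. The flows $\ax$ and $\bx$ always act on $X$ and $Y$ respectively, and we write both actions by juxtaposition.

Let $\ell^\infty(X)$ be the algebra of bounded real functions on $X$, with the supremum norm $\|\cdot\|$ and the action $(\gamma\cdot f)(x)=f(\gamma\inv x)$. The continuous functions form the subalgebra $C(X)$. We write $\one_A$ for the indicator function of $A$, $\one$ for the unit, and $[n]$ for $\{1,\dots,n\}$.

\section{Definitions}\label{sec:definitions}

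The first three definitions are those of \cite{Thornton}.

\subsection{Local patterns}

\begin{dfn}
For a window $W$ and a closed cover $\vec C=(C_1,\dots,C_n)$ of a flow, the set of \textbf{$W$-local patterns} of $\vec C$ is
\[p_W(\vec C)=\Bigl\{\sigma\subseteq[n]\times W:\bigcap_{(j,\gamma)\in\sigma}\gamma C_j\neq\emptyset\Bigr\}.\]
We say $\ax$ \textbf{weakly contains} $\bx$, and write $\bx\preccurlyeq\ax$, if for every window $W$ and every closed cover $(C_1,\dots,C_n)$ of $Y$ there is a closed cover $(D_1,\dots,D_n)$ of $X$ with $p_W(\vec D)=p_W(\vec C)$.
\end{dfn}

Requiring $\id\in W$ costs nothing, since the patterns over a set determine the patterns over its subsets.

\subsection{Ultra(co)powers}

Let $\s U$ be an ultrafilter on a set $I$, and let $A$ be $C(X)$ or $\ell^\infty(X)$. The ultrapower $A^{\s U}$ consists of the bounded families $(g_i)_{i\in I}$ in $A$, modulo those with $\lim_{\s U}\|g_i\|=0$. Write $[g_i]$ for the class of $(g_i)$. The algebra operations and the action are coordinatewise, and $\|[g_i]\|=\lim_{\s U}\|g_i\|$. Ultrapowers of Banach spaces are complete, so $C(X)^{\s U}$ is a closed subalgebra of $\ell^\infty(X)^{\s U}$.

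The algebra $C(X)^{\s U}$ is the self-adjoint part of a unital commutative $C^*$-algebra. So it is the algebra of continuous real functions on its spectrum.

\begin{dfn}
The \textbf{ultracopower} $\ax^{\s U}$ is the induced flow on the spectrum of $C(X)^{\s U}$.
\end{dfn}

Gelfand duality (see \cite[Section 1.2]{Farah}) matches continuous surjections with unital embeddings of algebras. We use it only in the following form.

\begin{fact}\label{fact:gelfand}
The flow $\bx$ is a factor of $\ax^{\s U}$ if and only if there is a unital, isometric, equivariant algebra homomorphism $C(Y)\to C(X)^{\s U}$.
\end{fact}

\subsection{Model theory}

A \emph{term} is an expression built from variables $v_1,\dots,v_n$ and $\one$ using sums, products, real scalars, and the operations $v\mapsto\gamma\cdot v$. A \emph{quantifier-free predicate} has the form $c(\|\tau_1\|,\dots,\|\tau_m\|)$, where the $\tau_l$ are terms and the connective $c:\R^m\to\R$ is uniformly continuous.

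\begin{dfn}
An \textbf{existential sentence} is an expression
\[\phi=\inf\bigl\{\psi(\vec v):\|v_j\|<\theta_j(\vec v)\text{ for all }j\in[n]\bigr\},\]
where $\psi$ and the $\theta_j$ are quantifier-free predicates. Its value $\phi^\ax\in[-\infty,\infty]$ is obtained by letting the variables range over $C(X)$.
\end{dfn}

The usual bounded quantifiers have constant $\theta_j>0$. In that case open and closed balls give the same value, because $\psi$ is continuous. We prove $(3)\Rightarrow(2)$ for all existential sentences and use only $\theta_j=1$ for $(2)\Rightarrow(1)$, so the theorem holds under either convention.

\subsection{Approximate factors}

\begin{dfn}
Let $W$ be a window, $d$ a continuous pseudometric on $Y$, and $\eps>0$. A function $\pi:X\to Y$, not necessarily continuous, is a \textbf{$(W,d,\eps)$-factor} if
\begin{enumerate}
    \item[(a)] each $x\in X$ has an open neighborhood $V_x$ with $d(\pi(x),\pi(x'))\leq\eps$ for all $x'\in V_x$,
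    \item[(b)] for each $y\in Y$ there is $x\in X$ with $d(\pi(x),y)\leq\eps$, and
    \item[(c)] $d(\pi(\gamma x),\gamma\pi(x))\leq\eps$ for all $x\in X$ and $\gamma\in W$.
\end{enumerate}
We call $\bx$ an \textbf{approximate factor} of $\ax$ if such a function exists for all $W$, $d$, and $\eps$.
\end{dfn}

If $Y$ has a compatible metric $d_0$, it is enough to consider $d=d_0$. Indeed, given $d$ and $\eps$, compactness gives $\delta>0$ such that $d_0(y,y')\leq\delta$ implies $d(y,y')\leq\eps$. Every $(W,d_0,\delta)$-factor is then a $(W,d,\eps)$-factor.

\subsection{The space of actions}

For a compact metric space $(X,d_0)$, the set $\Axn(\Gamma,X)$ of flows on $X$ carries the topology of uniform convergence of each $\ax(\gamma)$. The \textbf{conjugacy class} $[\ax]$ consists of the flows $\gamma\mapsto\pi\circ\ax(\gamma)\circ\pi\inv$ for $\pi\in\homeo(X)$.

A homeomorphism $\pi$ always satisfies (a) and (b). For such $\pi$, condition (c) says that $\pi\circ\ax(\gamma)\circ\pi\inv$ is uniformly within $\eps$ of $\bx(\gamma)$ for each $\gamma\in W$. Therefore
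\begin{equation}\label{eq:conj}
\bx\in\overline{[\ax]}\iff\text{for all $W$ and $\eps$, some $\pi\in\homeo(X)$ is a $(W,d_0,\eps)$-factor.}
\end{equation}

\section{Equivalences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(4)$. Fix $W$, $d$, and $\eps$. By compactness, $Y$ has a cover by nonempty closed sets $C_1,\dots,C_n$ such that $\gamma C_j$ has $d$-diameter at most $\eps/2$ for all $j$ and all $\gamma\in W$. Take a closed cover $\vec D$ of $X$ with $p_W(\vec D)=p_W(\vec C)$. In particular, each $D_j$ is nonempty. For each $x\in X$, choose an index $j(x)$ and a point $\pi(x)$ with
\[x\in D_{j(x)}\quad\text{and}\quad\pi(x)\in C_{j(x)}.\]
Then, for all $\gamma\in W$ and $k\in[n]$,
\begin{equation}\label{eq:key}
x\in\gamma D_k\ \text{ and }\ y\in\gamma C_k\quad\Longrightarrow\quad d(\pi(x),y)\leq\eps.
\end{equation}
This is because $D_{j(x)}$ meets $\gamma D_k$, so $C_{j(x)}$ meets $\gamma C_k$, and these last two sets have diameter at most $\eps/2$.

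Each of (a), (b), and (c) is an instance of \eqref{eq:key}. For (a), let $V_x$ be the complement of the union of those $D_k$ that miss $x$. If $x'\in V_x$, then $x\in D_{j(x')}$ and $\pi(x')\in C_{j(x')}$. For (b), given $y\in C_k$, take any $x\in D_k$. For (c), note that $\gamma x\in\gamma D_{j(x)}$ and $\gamma\pi(x)\in\gamma C_{j(x)}$.

\medskip

$(4)\Rightarrow(3)$. Let $I$ be the set of all triples $(W,d,\eps)$, directed by increasing $W$ and $d$ and decreasing $\eps$. Let $\s U$ be an ultrafilter containing every tail of $I$, and for each $i\in I$ choose an $i$-factor $\pi_i$. Then
\begin{equation}\label{eq:most}
\text{for all $W,d,\eps$, the map $\pi_i$ is a $(W,d,\eps)$-factor for $\s U$-almost all $i$.}
\end{equation}
If $Y$ has a compatible metric $d_0$, we can instead get \eqref{eq:most} for any nonprincipal $\s U$ on $\N$. Take windows $W_i$ increasing to $\Gamma$, and let $\pi_i$ be a $(W_i,d_0,2^{-i})$-factor.

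Define
\[\Phi:C(Y)\to\ell^\infty(X)^{\s U},\qquad\Phi(f)=[f\circ\pi_i].\]
This is a unital algebra homomorphism, since each map $f\mapsto f\circ\pi_i$ is one. Fix $f\in C(Y)$, $\gamma\in\Gamma$, and $\eps>0$. Apply \eqref{eq:most} with $W=\{\id,\gamma\inv\}$ and $d(y,y')=|f(y)-f(y')|$. For $\s U$-almost all $i$, we get the following.
\begin{itemize}
    \item By (a), $f\circ\pi_i$ is within $\eps$ of a continuous function of norm at most $\|f\|$. Namely, take $\sum_l f(\pi_i(x_l))h_l$, where $V_{x_1},\dots,V_{x_m}$ cover $X$ and $(h_l)$ is a partition of unity subordinate to this cover.
    \item By (b), $\|f\|-\eps\leq\|f\circ\pi_i\|\leq\|f\|$.
    \item By (c), $\|\gamma\cdot(f\circ\pi_i)-(\gamma\cdot f)\circ\pi_i\|\leq\eps$.
\end{itemize}
Since $\eps$ is arbitrary, $\Phi$ takes values in the closed subalgebra $C(X)^{\s U}$, is isometric, and is equivariant. Now apply Fact \ref{fact:gelfand}.

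\medskip

$(3)\Rightarrow(2)$. Let $\Phi:C(Y)\to C(X)^{\s U}$ be given by Fact \ref{fact:gelfand}. Suppose $\vec f\in C(Y)^n$ witnesses $\phi^\bx<t$, and write $\Phi(f_j)=[g_{j,i}]$ and $\vec g_i=(g_{1,i},\dots,g_{n,i})$. Since $\Phi$ preserves the operations and the norm, $\|\tau(\vec f)\|=\lim_{\s U}\|\tau(\vec g_i)\|$ for every term $\tau$. Connectives are continuous, so the same holds for every quantifier-free predicate. Thus the finitely many strict inequalities $\psi(\vec f)<t$ and $\|f_j\|<\theta_j(\vec f)$ hold with $\vec g_i$ in place of $\vec f$, for $\s U$-almost all $i$. So $\phi^\ax<t$.

\medskip

$(2)\Rightarrow(1)$. Fix a window $W$ and a closed cover $(C_1,\dots,C_n)$ of $Y$, and let $P=p_W(\vec C)$. For $\sigma\subseteq[n]\times W$, let $\tau_\sigma=\prod_{(j,\gamma)\in\sigma}\gamma\cdot v_j$. Set
\[\psi=\Bigl\|\prod_{j=1}^n(\one-v_j)\Bigr\|+\sum_{\sigma\in P}\bigl|1-\|\tau_\sigma\|\bigr|+\sum_{\sigma\notin P}\|\tau_\sigma\|,\qquad\phi=\inf_{\|v_1\|,\dots,\|v_n\|<1}\psi.\]

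First, $\phi^\bx=0$. To see this, consider the tuples $\vec f\in C(Y)^n$ with $\one_{C_j}\leq f_j\leq\one$. On such a tuple, only the last sum in $\psi$ can be nonzero. These tuples are directed downward, and by Urysohn's lemma they decrease pointwise to $(\one_{C_1},\dots,\one_{C_n})$. So for $\sigma\notin P$, the net $\tau_\sigma(\vec f)$ decreases pointwise to $0$, and hence uniformly by Dini's theorem. Thus $\psi$ has infimum $0$ on the closed unit ball, and so also on the open one.

By (2), there is $\vec g\in C(X)^n$ with all $\|g_j\|<1$ and $\psi(\vec g)<\delta:=2^{-n|W|}$. Let
\[D_j=\{x\in X:|g_j(x)|\geq1/2\}.\]
The three parts of $\psi$ show that $\vec D$ is a cover with $p_W(\vec D)=P$:
\begin{itemize}
    \item At a point outside every $D_j$, we would have $\prod_j(\one-g_j)>2^{-n}\geq\delta$. So $\vec D$ covers $X$.
    \item If $\sigma\in P$, then $|\tau_\sigma(\vec g)|>1-\delta\geq1/2$ at some point. Each factor has absolute value at most $1$, so each has absolute value greater than $1/2$ there. That point lies in $\bigcap_{(j,\gamma)\in\sigma}\gamma D_j$.
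    \item If $\sigma\notin P$, then at a point of $\bigcap_{(j,\gamma)\in\sigma}\gamma D_j$ we would have $|\tau_\sigma(\vec g)|\geq2^{-|\sigma|}\geq\delta$. So this intersection is empty.\qedhere
\end{itemize}
\end{proof}

The statement about conjugacy needs no new construction.

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
If $\bx\in\overline{[\ax]}$, then $\bx$ is an approximate factor of $\ax$ by \eqref{eq:conj}. So $\bx\preccurlyeq\ax$ by Theorem \ref{thm:main}.

Conversely, suppose $X$ is Cantor space and $\bx\preccurlyeq\ax$. In the proof of $(1)\Rightarrow(4)$, take $d=d_0$ and let $\vec C$ be a partition into nonempty clopen sets. The $D_j$ are then nonempty, closed, and pairwise disjoint, so they also form a clopen partition. Any two nonempty clopen subsets of Cantor space are homeomorphic, so we can choose $\pi$ to map each $D_j$ homeomorphically onto $C_j$. This $(W,d_0,\eps)$-factor is a homeomorphism, and \eqref{eq:conj} gives $\bx\in\overline{[\ax]}$.
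\end{proof}

The proof of $(1)\Rightarrow(4)$ used only a small part of the hypothesis.

\begin{cor}\label{cor:pairs}
We have $\bx\preccurlyeq\ax$ if and only if, for every window $W$ and every cover of $Y$ by nonempty closed sets $C_1,\dots,C_n$, there is a cover of $X$ by nonempty closed sets $D_1,\dots,D_n$ such that
\[D_j\cap\gamma D_k\neq\emptyset\ \Longrightarrow\ C_j\cap\gamma C_k\neq\emptyset\qquad(j,k\in[n],\ \gamma\in W).\]
If $Y$ is zero-dimensional, it suffices to check this when $\vec C$ is a clopen partition.
\end{cor}
\begin{proof}
The condition follows from (1), and it is all that was used to prove (4). When $Y$ is zero-dimensional, the cover in that proof can be taken to be a clopen partition.
\end{proof}

In particular, for Cantor flows the definition by closed covers agrees with Elek's definition by clopen partitions.

Finally, the index set in (3) cannot always be $\N$. Let $\ax$ be the trivial flow on Cantor space. Every trivial flow is an approximate factor of $\ax$, as witnessed by locally constant maps onto finite $\eps$-dense sets. But if $\s U$ is an ultrafilter on $\N$, then $C(X)^{\s U}$ has size $|\R|$, so it cannot contain $C(\{0,1\}^\kappa)$ for $\kappa>|\R|$.

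\section{Open problems}

By Theorem \ref{thm:main} and \eqref{eq:conj}, weak containment and approximate conjugacy agree on a space exactly when approximate factors can be replaced by homeomorphisms. This is possible on Cantor space, and Thornton showed that it fails on $[0,1]$ \cite[Section 2.5]{Thornton}. We do not know where the dividing line is.

\begin{prb}
For which compact metric spaces $X$ does $\bx\preccurlyeq\ax$ imply $\bx\in\overline{[\ax]}$, for all countable $\Gamma$ and all $\ax,\bx\in\Axn(\Gamma,X)$?
\end{prb}

\begin{thebibliography}{9}

\bibitem{Bankston}
Paul Bankston.
\newblock Reduced coproducts of compact Hausdorff spaces.
\newblock {\em Journal of Symbolic Logic}, 52(2):404--424, 1987.

\bibitem{Chung}
Nhan-Phu Chung.
\newblock Gromov--Hausdorff distances for dynamical systems.
\newblock arXiv:1901.07232, 2019.

\bibitem{Elek}
G\'abor Elek.
\newblock Qualitative graph limit theory. Cantor dynamical systems and constant-time distributed algorithms.
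\newblock arXiv:1812.07511, 2018.

\bibitem{Farah}
Ilijas Farah.
\newblock Applications of the Gelfand--Naimark duality.
\newblock arXiv:2603.10957, 2026.

\bibitem{Fukaya}
Kenji Fukaya.
\newblock Theory of convergence for Riemannian orbifolds.
\newblock {\em Japanese Journal of Mathematics}, 12:121--160, 1986.

\bibitem{Klee}
Victor Klee.
\newblock Stability of the fixed-point property.
\newblock {\em Colloquium Mathematicum}, 8:43--46, 1961.

\bibitem{Thornton}
Riley Thornton.
\newblock Topological weak containment.
\newblock arXiv:2510.10882, 2025.

\bibitem{Zucker}
Andy Zucker.
\newblock Ultracoproducts and weak containment for flows of topological groups.
\newblock arXiv:2401.08000, 2024.

\end{thebibliography}

\end{document}
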